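\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sym}{\mathbb S}
\newcommand{\D}{\mathfrak D}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
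\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Var}{Var}
\title{Peak heights of general Gaussian fields in every dimension:
Schur reduction, degenerate Hessians, and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the optimal moduli of continuity, with respect to the mean and covariance, of the height laws of critical points of a smooth Gaussian field on a Riemannian manifold of dimension $n$. Only the height and gradient are assumed nondegenerate. Cheng, Yu and Cao treated surfaces with a nondegenerate Hessian law, obtaining Lipschitz continuity in total variation and the exponent $3/4$ in the uniform norm. We prove that peak height laws are locally Lipschitz in total variation wherever they are defined, in every dimension and for every Hessian law. At each parameter the uniform modulus is exactly of order $1/2$, $3/4$ or $1$, and an algebraic criterion decides which. For critical points of index $k$ the optimal total variation exponent is $(\ell+1)/(2\ell)$, where $\ell=\min\{n,2k+1,2(n-k)+1\}$. If the Hessian law is nondegenerate and $n\ge3$, all height densities are Lipschitz in the uniform norm, except those of saddles in dimension three, which lose exactly one logarithm. We also reduce the conditional peak weight to at most $n(n-1)/2$ scalar integrations, hence to one on a surface.
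\end{abstract}

\section{Introduction}
The height of a local maximum of a smooth Gaussian field $X$ has a density that the Kac--Rice formula writes in terms of
\[
J(t,x)=\E\big[|\det\nabla^2X(t)|\ind_{\{\nabla^2X(t)\prec0\}}\mid X(t)=x,\ \nabla X(t)=0\big];
\]
see \cite{AT,AW,CS15}. Random matrix methods evaluate this weight for isotropic fields \cite{CS18,AD,KMI}. Without isotropy, there are formulas for classes of stationary planar fields \cite{LH,Cheng} and for processes on the line \cite{Cheng,ZCDS}, and numerical methods in higher dimensions \cite{ZCDS}.

The closest earlier work is that of Cheng, Yu and Cao \cite{CYC}, who allow a general mean and covariance on a surface. They reduce $J(t,x)$ to at most two scalar integrations and classify the singular laws of height, gradient and Hessian. They then prove that the height density is Lipschitz in the parameters of this law in total variation, and H\"older of optimal order $3/4$ in the uniform norm. Their arguments use the roundness of the cone of definite $2\times2$ matrices and the existence of a density for the Hessian given the gradient. They name higher dimensions and degenerate Hessian laws as remaining problems. The latter arise already for additive fields $X_1(t_1)+X_2(t_2)$.

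This paper removes both restrictions. The results fall into three groups.
\begin{enumerate}
\item \textit{Reduction of the conditional peak weight.} Theorem~\ref{thm:schur} expresses $J(t,x)$, for every Gaussian Hessian law, through at most $n(n-1)/2$ scalar integrations of elementary functions and the normal distribution function at complex arguments. One integration suffices on a surface. Three suffice in dimension three, where the definition has six.

\item \textit{Support geometry for arbitrary Hessian laws.} Theorem~\ref{thm:support} shows that peak height densities are always log-concave and identifies their supports. Section~\ref{sec:contact} isolates the one kind of endpoint, called a parabolic contact, that can prevent a linear uniform rate.

\item \textit{Sharp stability in every dimension and for every index.} Theorems~\ref{thm:general}, \ref{thm:peaks} and~\ref{thm:saddles} give the moduli in Table~\ref{tab:moduli}, all of which are optimal. For peaks, Theorem~\ref{thm:peaks}(ii) also gives the exact order of the uniform modulus at each individual parameter. This sharpens \cite{CYC} within its own setting: the rate $3/4$ occurs only at parabolic laws, and the rate at elliptic and hyperbolic laws is linear.
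\end{enumerate}

\begin{table}[ht]
\centering\small
\caption{Optimal moduli for height densities on compact parameter sets. Here $\Delta$ is the distance between parameters, the corank is that of the Hessian covariance given the gradient, and $\ell=\min\{n,2k+1,2(n-k)+1\}$. The bounds in the first row are those of \cite{CYC}.}
\label{tab:moduli}
\medskip
\begin{tabular}{@{}llll@{}}
\toprule
Hessian law & Critical points & Total variation & Uniform norm\\
\midrule
nondegenerate, $n=2$ & all & $\Delta$ & $\Delta^{3/4}$\\
nondegenerate, $n=3$ & saddles & $\Delta$ & $\Delta\log(1/\Delta)$\\
nondegenerate, $n\ge4$ & saddles & $\Delta$ & $\Delta$\\
corank at most $n-3$ & extrema & $\Delta$ & $\Delta$\\
corank at most $n-2$ & extrema & $\Delta$ & $\Delta^{3/4}$\\
arbitrary & extrema & $\Delta$ & $\Delta^{1/2}$\\
arbitrary & index $k$ & $\Delta^{(\ell+1)/(2\ell)}$ & $\Delta^{1/2}$\\
\bottomrule
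\end{tabular}
\end{table}

Smoothing and Gaussian interpolation \cite{Price} turn each stability bound into an estimate for the probability of a small Hessian eigenvalue. We obtain these estimates from convexity and from Pontryagin's invariant subspace theorem \cite{Pont}. The analysis of endpoints uses two steps of facial reduction, a technique from semidefinite programming \cite{BW,Sturm}. The reduction theorem combines a Schur complement with the classical inversion method for Gaussian quadratic forms \cite{Imhof}, which Li and Wei \cite{LW} applied to absolute moments. The idea of obtaining lower bounds by adding noise at a rank-one endpoint comes from \cite{CYC}.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:schur}, \ref{sec:singular} and~\ref{sec:stability} contain the three groups of results, Section~\ref{sec:stationary} specializes to stationary fields, and Section~\ref{sec:discussion} lists what remains open. Appendix~\ref{app:resolvent} proves a resolvent bound.

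\section{Peak intensities and Gaussian regression}\label{sec:model}

\subsection{Model and assumptions}
Let $X$ be a Gaussian field on a smooth, second countable Riemannian manifold of dimension $n\ge1$. Gradients and covariant Hessians are written in local orthonormal frames.

\begin{assumption}[Regularity and nondegeneracy]\label{ass}
The mean and almost all sample paths of $X$ are $C^2$, and $(X(t),\nabla X(t))$ has a positive definite covariance for every $t$.
\end{assumption}

Let $\Sym$ be the space of real symmetric $n\times n$ matrices, of dimension $d_n=n(n+1)/2$, with $\ip AB=\tr(AB)$ and norm $|\cdot|$. The eigenvalues of $H\in\Sym$ are $\lambda_1(H)\le\dots\le\lambda_n(H)$. Its adjugate $\adj H$ is the gradient of $\det$ at $H$. We say that $H$ has \emph{type} $k$ if it is invertible with $k$ negative eigenvalues, and set
\[
\D_k(H)=|\det H|\ind_{\{H\text{ has type }k\}}
=\prod_{j\le k}\lambda_j(H)_-\prod_{j>k}\lambda_j(H)_+ .
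\]
The type of a critical point is that of $-\nabla^2X(t)$. Thus peaks have type $0$, minima have type $n$, and type $k$ means Morse index $n-k$. Results for minima follow from those for peaks by passing to $-X$.

We write $\phi,\Phi$ for the standard normal density and distribution function, and $\varphi(\cdot\,;a,b)$ for the $\mathsf N(a,b)$ density. The symbols $\Ncal$ and $W$ denote standard Gaussian elements of $\R$ and $\Sym$.

\subsection{Regression parameters}
Fix $t$ and condition on $\nabla X(t)=0$. The pair $Y=X(t)$, $H=-\nabla^2X(t)$ can then be represented as
\[
Y\sim\mathsf N(\bar\mu,s^2),\qquad H=H_\theta(Y,W),\qquad
H_\theta(x,w)=m(x)+\Omega^{1/2}w,\qquad m(x)=m_0+xm_1,
\]
where $W$ is independent of $Y$, $m_0,m_1\in\Sym$, and $\Omega$ is an operator on $\Sym$. The parameter $\theta=(\bar\mu,s^2,m_0,m_1,\Omega)$ lies in the convex set $\Theta=\{s^2>0,\ \Omega\succeq0\}$. Let $\norm\theta$ be the sum of the norms of its components, with the operator norm for $\Omega$. The parameters of \cite{CYC} differ from these by a smooth change of variables, which does not affect moduli of continuity on compact sets.

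The covariance of $H$ is $V=\Omega+s^2m_1\otimes m_1$. The hypothesis of \cite{CYC} that we drop is $V\succ0$. Every $\theta\in\Theta$ comes from a field: it is the parameter at $0$ of $Y+\zeta^\top t-t^\top Ht/2$, where $\zeta$ is an independent standard Gaussian vector, and this field satisfies Assumption~\ref{ass} near $0$.

For a fixed type $k$, which we suppress from the notation, put
\[
J_\theta(x)=\E\D_k(H_\theta(x,W)),\quad g_\theta(x)=\varphi(x;\bar\mu,s^2)J_\theta(x),\quad
J_\theta=\int_\R g_\theta,\quad h_\theta=g_\theta/J_\theta .
\]
The local height density $h_\theta$ is defined on $\Theta_k=\{\theta\in\Theta:J_\theta>0\}$. A parameter lies in $\Theta_k$ exactly when the support of $H$ contains a matrix of type $k$.

\subsection{Kac--Rice formula}
Let $N_k(D,B)$ count the critical points of type $k$ in a relatively compact Borel set $D$ with heights in a Borel set $B$. Under Assumption~\ref{ass},
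\begin{equation}\label{eq:KR}
\E N_k(D,B)=\int_Dp_{\nabla X(t)}(0)\int_Bg_{\theta(t)}(x)\dd x\,\vol(\mathrm dt).
\end{equation}
No condition on the Hessian is needed. Armentano, Aza\"is and Le\'on \cite[Section~2]{AAL} prove that a $C^1$ Gaussian map from an open subset of $\R^n$ to $\R^n$, with nondegenerate values, almost surely has only nondegenerate zeros, and that their expected number in any Borel set is the Kac--Rice integral. Apply this to the gradient in charts, and mark each critical point by $(t,X(t),\nabla^2X(t))$. The area formula and Fatou's lemma, applied to nonnegative continuous test functions of compact support, show that the intensity of the marked points is at most the corresponding Kac--Rice measure. The two measures have the same finite mass over $D$, so they coincide. This gives \eqref{eq:KR}.

\section{Schur reduction of the peak weight}\label{sec:schur}
Both $J_\theta(x)$ and $J_\theta$ have the form $\E\D_0(H)$ when $k=0$. Define
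\[
\mathcal H_0(\mu,v)=\Phi(\mu/\sqrt v),\qquad
\mathcal H_1=\mu\mathcal H_0+\sqrt v\,\phi(\mu/\sqrt v),\qquad
\mathcal H_{j+1}=\mu\mathcal H_j+jv\mathcal H_{j-1}.
\]
For real $\mu$ and $v>0$, $\mathcal H_j$ is the $j$th moment of $\mathsf N(\mu,v)$ restricted to $(0,\infty)$. It extends analytically to $\mu\in\mathbb C$, $\operatorname{Re}v>0$.

\begin{lemma}[Inversion formula]\label{lem:inversion}
Let $\xi$ be a standard Gaussian vector, $P=p_0+p^\top\xi+\xi^\top R\xi$ with $R$ symmetric, and $\rho=r_0+r^\top\xi$ with $r\ne0$. Choose $\gamma>0$ with $I-2\gamma R\succ0$, and set $G_z=(I-2zR)^{-1}$. For integers $j\ge0$,
\begin{equation}\label{eq:inversion}
\E[\rho^j\ind_{\{\rho>0\}}P_+]=\frac1{2\pi\mathrm i}\int_{\gamma-\mathrm i\infty}^{\gamma+\mathrm i\infty}
(\det G_z)^{1/2}e^{zp_0+z^2p^\top G_zp/2}\,
\mathcal H_j(r_0+zr^\top G_zp,\ r^\top G_zr)\frac{\mathrm dz}{z^2},
\end{equation}
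where the principal square root is taken for each eigenvalue of $G_z$. Omitting the factor $\mathcal H_j$ gives $\E P_+$.
\end{lemma}
\begin{proof}
We have $y_+=(2\pi\mathrm i)^{-1}\int e^{zy}z^{-2}\dd z$ along the same line, and $\E[|\rho|^je^{\gamma P}]<\infty$. By Fubini's theorem it suffices to compute $\E[\rho^j\ind_{\{\rho>0\}}e^{zP}]$. For real $z$ with $I-2zR\succ0$, tilting by $e^{zP}$ gives $\xi$ the law $\mathsf N(zG_zp,G_z)$, which yields the stated factor. Both sides are analytic in the strip $I-2(\operatorname{Re}z)R\succ0$, because $\operatorname{Re}(r^\top G_zr)>0$ there.
\end{proof}

Throughout the paper we partition a symmetric matrix as
\begin{equation}\label{eq:blocks}
H=\begin{pmatrix}a&b^\top\\b&A\end{pmatrix},\qquad a\in\R,\quad b\in\R^{n-1}.
\end{equation}

\begin{theorem}[Schur reduction]\label{thm:schur}
Let $n\ge2$ and $q=n(n-1)/2$, and let $H$ be Gaussian with any mean and covariance. If $A$ has a nondegenerate law, then
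\begin{equation}\label{eq:schur}
\E\D_0(H)=\int_{\omega\succ0,\ |\omega|=1}f_\omega\,
\E\big[\rho^{n+q-3}\ind_{\{\rho>0\}}\big(\rho a\det\omega-b^\top(\adj\omega)b\big)_+\bigm|A\in\R\omega\big]\dd\omega .
\end{equation}
Here $\rho=\ip A\omega$, $f_\omega$ is the density at $0$ of the orthogonal projection of $A$ onto $\omega^\perp$, and the conditioning sets this projection to $0$. If $A$ has a degenerate law, then
\[
\E\D_0(H)=\E\Big[\ind_{\{A\succ0\}}\E\big[(a\det A-b^\top(\adj A)b)_+\mid A\big]\Big].
\]
In both cases Lemma~\ref{lem:inversion} evaluates the inner expectation, and at most $q$ scalar integrations are needed in all. For $n=2$, $\E\D_0(H)$ is the single integral \eqref{eq:inversion} with $j=0$, $P=\det H$ and $\rho=H_{22}$; if $H_{22}$ is constant, $\ind_{\{H_{22}>0\}}$ replaces $\mathcal H_0$.
\end{theorem}
\begin{proof}
Sylvester's criterion gives $\D_0(H)=\ind_{\{A\succ0\}}(a\det A-b^\top(\adj A)b)_+$. This proves the second formula, whose outer expectation is over an affine space of dimension at most $q-1$. In the nondegenerate case write $A=\rho\omega$ in polar coordinates. The Jacobian is $\rho^{q-1}$, and a factor $\rho^{n-2}$ comes out of the positive part. The density of $A$ at $\rho\omega$ is $f_\omega$ times the conditional density of $\rho$. This gives \eqref{eq:schur}, where $\omega$ ranges over dimension $q-1$ and the bracket is a quadratic polynomial in the conditionally Gaussian vector $(\rho,a,b)$.
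\end{proof}

\section{Singular laws and support geometry}\label{sec:singular}
In this section $k=0$ and $\theta\in\Theta_0$ is fixed. Let $L=\operatorname{range}\Omega$. Given $Y=x$, the support of $H$ is the affine space $\Acal_x=m(x)+L$.

\subsection{Height supports}
\begin{theorem}[Log-concavity and support]\label{thm:support}
The functions $J_\theta(\cdot)$ and $h_\theta$ are log-concave, and
\[
\{h_\theta>0\}=\{x:\ip Q{m(x)}>0\text{ for every nonzero positive semidefinite }Q\in\ker\Omega\}.
\]
\end{theorem}
\begin{proof}
Since $\log\det$ is concave on the positive definite cone, $\D_0(H_\theta(x,w))e^{-|w|^2/2}$ is log-concave in $(x,w)$. Marginals of log-concave functions are log-concave \cite{Prekopa}, which proves the first claim. Next, $h_\theta(x)>0$ exactly when $\Acal_x$ meets the open cone. By separation, this fails exactly when some nonzero $Q\succeq0$ is constant and nonpositive on $\Acal_x$.
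\end{proof}

The next statement extends to all dimensions the orders $3/2$ and $4$ found in \cite{CYC}. It indicates why the dimension matters for stability.

\begin{proposition}[Order of contact]\label{prop:contact}
Suppose $V\succ0$ and $\ip QH=\pm(Y-x_*)$ almost surely, where $Q\succeq0$ has rank $r$. Then $h_\theta(x_*\pm\delta)\sim c\,\delta^{r(n+3)/2-1}$ as $\delta\downarrow0$, with $c>0$.
\end{proposition}
\begin{proof}
Let $f$ be the density of $H$, and take $Q$ diagonal with its nonzero entries first. Up to a constant, $h_\theta(x_*\pm\delta)$ is the integral of $\D_0f$ over $\{\ip QH=\delta\}$. Substitute $H=EH'E$ with $E=\diag(\delta^{1/2}I_r,I_{n-r})$. The determinant contributes $\delta^r$ and the surface element contributes $\delta^{r(n+1)/2-1}$. On $\{H'\succ0,\ \ip Q{H'}=1\}$, all entries are bounded by $C(1+|A'|)$, where $A'$ is the lower block of order $n-r$, and $f(EH'E)\le Ce^{-c|A'|^2}$. Dominated convergence applies.
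\end{proof}

\subsection{Parabolic contacts}\label{sec:contact}
Call $x_*$ a \emph{contact height} if $\Acal_{x_*}$ contains a positive semidefinite matrix but no positive definite one. The open segment from such a matrix to a positive definite matrix in another $\Acal_x$ is positive definite. Hence contact heights are endpoints of the interval $\{h_\theta>0\}$, and there are at most two.

For a unit vector $u$, call $(x_*,u)$ a \emph{parabolic contact} if
\[
u^\top Hu=0\text{ for all }H\in\Acal_{x_*},\quad\text{and}\quad
\Acal_{x_*}\text{ contains some }H_*\succeq0\text{ of rank }n-1 .
\]
Write $Lu=\{Hu:H\in L\}$, so that $\dim Lu$ is the rank of the covariance of $Hu$ given $Y$. Define
\begin{equation}\label{eq:kappa}
\begin{split}
\kappa(\theta)&=\min\big(\{2\}\cup\{\dim Lu:|u|=1\}\big),\\
\kappa_*(\theta)&=\min\big(\{2\}\cup\{\dim Lu:(x_*,u)\text{ is a parabolic contact}\}\big).
\end{split}
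\end{equation}
The map $H\mapsto Hu$ is onto $\R^n$, and $\operatorname{corank}\Omega\le1+\operatorname{corank}V$. Therefore
\begin{equation}\label{eq:corank}
\kappa_*(\theta)\ge\kappa(\theta)\ge\min\{2,\ n-1-\operatorname{corank}V\}.
\end{equation}
If $V\succ0$, a parabolic contact exists exactly when $\ker\Omega$ is spanned by a matrix $uu^\top$, and then $\dim Lu=n-1$. On a surface this is the parabolic case of \cite{CYC}.

From now on $C,c,M$ denote positive constants that may change from line to line. They depend only on $n$ and on the fixed parameter or compact parameter set under discussion.

\begin{lemma}[Volume near a contact height]\label{lem:contact}
Let $x_*$ be a contact height, $R\ge1$ and $0<\tau\le1$. Put $G(w)=H_\theta(x_*,w)+\tau I$ and $K_*=\{|w|\le R:G(w)\succeq0\}$. Then
\[
\vol(K_*)\sup_{K_*}|\adj G|\le CR^M\tau^{\kappa_*(\theta)/2}.
\]
\end{lemma}
\begin{proof}
Separation gives a nonzero $Q\succeq0$ that is constant and nonpositive on $\Acal_{x_*}$. The constant is $0$, because $\Acal_{x_*}$ meets the closed cone. On $K_*$ we have $\ip QG=\tau\tr Q$ and $|G|\le CR$, and for $n\ge2$ also $|\adj G|\le CR^{n-2}\lambda_2(G)$.

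If $Q$ has rank at least two, then $\lambda_2(G)\le C\ip QG\le C\tau$, and we are done.

Otherwise take $Q=uu^\top$ with $|u|=1$, and let $j=\dim Lu$. For $H=H_\theta(x_*,w)$ with $w\in K_*$, the vector $Hu$ is orthogonal to $u$, so
\[
|Hu|^2\le|Gu|^2\le|G|\,u^\top Gu\le CR\tau .
\]
As $w\mapsto Hu$ is affine of rank $j$, we get $\vol(K_*)\le CR^M\tau^{j/2}$. This suffices if $j\ge2$ or if $(x_*,u)$ is a parabolic contact.

In the remaining case $n\ge2$ and $j\le1$. The affine space $\Acal'=\{H\in\Acal_{x_*}:Hu=0\}$ contains every positive semidefinite element of $\Acal_{x_*}$, but no matrix that is positive definite on $u^\perp$. Separation within the symmetric operators on $u^\perp$ gives a nonzero $Q'\succeq0$ with $Q'u=0$ that vanishes on $\Acal'$. Since $\Acal'$ is the nonempty zero set of the affine map $H\mapsto Hu$ on $\Acal_{x_*}$, it follows that $|\ip{Q'}H|\le C|Hu|$ on $\Acal_{x_*}$. The matrix $Q+Q'$ has rank at least two, so
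\[
\lambda_2(G)\le C\ip{Q+Q'}G\le C(\tau+|Hu|)\quad\text{on }K_* .
\]
If $j=0$, then $Hu=0$ on all of $\Acal_{x_*}$ and $\lambda_2(G)\le C\tau$. If $j=1$, both $\lambda_2(G)$ and $\vol(K_*)$ are at most $CR^M\tau^{1/2}$. Either way the product is at most $CR^M\tau$.
\end{proof}

\section{Sharp stability of height laws}\label{sec:stability}
We write $\Delta=\norm{\theta-\theta'}$ and measure total variation by the $L^1$ norm. Upper bounds are proved in Sections~\ref{sec:general}--\ref{sec:saddles}, and all lower bounds in Section~\ref{sec:optimal}.

\subsection{A comparison bound}
Let $\sigma_k(H)=\min\{|\lambda_k(H)|,|\lambda_{k+1}(H)|\}$, omitting $\lambda_0$ and $\lambda_{n+1}$. Set
\[
B_\theta(x,\eta)=\varphi(x;\bar\mu,s^2)\,\E\big[|\adj H|\ind_{\{\sigma_k(H)\le\eta\}}\big],\qquad H=H_\theta(x,W).
\]

\begin{lemma}[Comparison through small eigenvalues]\label{lem:compare}
Let $\theta,\theta'$ lie in a compact subset of $\Theta$, and let $\Delta\le\eta^2\le1$. With $\theta_v=(1-v)\theta+v\theta'$,
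\[
|g_\theta(x)-g_{\theta'}(x)|\le C\eta^2e^{-cx^2}
+C\eta\Big\{B_\theta(x,\eta)+B_{\theta'}(x,\eta)+\int_0^1B_{\theta_v}(x,\eta)\dd v\Big\}.
\]
\end{lemma}
\begin{proof}
Let $F$ be the convolution of $\D_k$ with an even smooth mollifier of radius $\eta$. The function $\D_k$ is locally Lipschitz, with gradient $0$ or $\pm\adj H$ almost everywhere. Its Lipschitz constant on the ball of radius $\eta$ about $H$ is thus at most $|\adj H|+C\eta(1+|H|)^n$. If $\sigma_k(H)>\eta$, then $\lambda_k$ and $\lambda_{k+1}$ keep their signs on this ball, so $\D_k$ equals the polynomial $0$ or $(-1)^k\det$ there. Hence $|F|+|\nabla F|\le C(1+|H|)^n$ and
\begin{equation}\label{eq:mollify}
|F-\D_k|+\eta^2|\nabla^2F|\le C\eta^2(1+|H|)^n+C\eta|\adj H|\ind_{\{\sigma_k(H)\le\eta\}}.
\end{equation}
Gaussian interpolation, which is valid for singular covariances, gives
\[
\frac{\mathrm d}{\mathrm dv}\E F(H_v)=\E\ip{\nabla F(H_v)}{m'(x)-m(x)}+\tfrac12\E\tr\{(\Omega'-\Omega)\nabla^2F(H_v)\},
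\]
where $H_v=H_{\theta_v}(x,W)$ and primes refer to $\theta'$. The normal density of the height under $\theta_v$ is at most $Ce^{-cx^2}$, and its derivative in $v$ is at most $C\Delta e^{-cx^2}$ in absolute value. Differentiate its product with $\E F(H_v)$ and integrate over $v$. Then use \eqref{eq:mollify} to bound $\nabla^2F$ and to replace $F$ by $\D_k$ at $v=0,1$.
\end{proof}

Since $B_\theta\le Ce^{-cx^2}$, every compact subset of $\Theta$ satisfies
\begin{equation}\label{eq:half}
\norm{g_\theta-g_{\theta'}}_{L^1}+\norm{g_\theta-g_{\theta'}}_\infty\le C\Delta^{1/2}.
\end{equation}
In particular $J_\theta$ is continuous and $\Theta_k$ is relatively open in $\Theta$.

Three observations will be used without further mention. First, each hypothesis imposed below on a compact set $\Tcal$ is relatively open, and large $\Delta$ is trivial, so we may enlarge $\Tcal$ and assume that it contains the segment $\theta_v$. Second, for $0\le\beta\le1$, a bound $C\eta^\beta$ on the $L^1$ or uniform norm of $B_{\theta_v}(\cdot,\eta)$ gives the bound $C\Delta^{(1+\beta)/2}$ on the same norm of $g_\theta-g_{\theta'}$. Third, on compact subsets of $\Theta_k$ and in either norm,
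\[
\norm{h_\theta-h_{\theta'}}\le C\norm{g_\theta-g_{\theta'}}+C|J_\theta-J_{\theta'}|,\qquad
|J_\theta-J_{\theta'}|\le\norm{g_\theta-g_{\theta'}}_{L^1}.
\]

\subsection{Arbitrary Hessian laws}\label{sec:general}
\begin{theorem}[Stability without Hessian nondegeneracy]\label{thm:general}
Let $0\le k\le n$ and $\ell=\min\{n,2k+1,2(n-k)+1\}$. For $\theta,\theta'$ in a compact set $\Tcal\subset\Theta_k$,
\[
\norm{h_\theta-h_{\theta'}}_{L^1}+|J_\theta-J_{\theta'}|\le C\Delta^{(\ell+1)/(2\ell)},\qquad
\norm{h_\theta-h_{\theta'}}_\infty\le C\Delta^{1/2}.
\]
Both exponents are optimal for every $n$ and $k$. In particular, peak height laws are locally Lipschitz in total variation on their whole domain of definition.
\end{theorem}
\begin{proof}
The uniform bound follows from \eqref{eq:half}. For the other, write $H=\bar m+V^{1/2}W$ with $\bar m=m(\bar\mu)$. We must show that
\begin{equation}\label{eq:smallball}
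\int_\R B_\theta(x,\eta)\dd x=\E\big[|\adj H|\ind_{\{\sigma_k(H)\le\eta\}}\big]\le C\eta^{1/\ell}.
\end{equation}
For each $\theta\in\Theta_k$ there is $w_0$ such that $H_0=\bar m+V^{1/2}w_0$ has type $k$, and the same $w_0$ works for nearby parameters. By compactness we may choose it with $|w_0|,|H_0|,|H_0^{-1}|\le C$ on $\Tcal$. Polar coordinates centered at $w_0$ bound the expectation in \eqref{eq:smallball} by
\[
C\sup_{|E|\le C}\int_0^\infty e^{-r^2/4}\ind_{\{\sigma_k(H_0+rE)\le\eta\}}\dd r .
\]
For small $\eta$ the indicator vanishes unless $r\ge c$. Put $z=1/r\le C$ and $T=-H_0^{-1}E$, so that
\[
(H_0+rE)^{-1}=z(z-T)^{-1}H_0^{-1}.
\]
By Lemma~\ref{lem:resolvent}, $\sigma_k(H_0+rE)\le\eta$ forces $\dist(z,\spec T)\le C\eta^{1/\ell}$. Such $z$ form a set of length at most $C\eta^{1/\ell}$. Since $z^{-2}e^{-1/(4z^2)}$ is bounded, \eqref{eq:smallball} follows.
\end{proof}

\begin{remark}[Vanishing normalizers]
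The condition $J_\theta>0$ cannot be relaxed. For $Y\sim\mathsf N(0,1)$ and $H=\diag(\pm\epsilon Y,I_{n-1})$, the two parameters have a common limit as $\epsilon\to0$, but the peak heights lie on opposite half lines. The unnormalized densities still obey \eqref{eq:half}.
\end{remark}

\subsection{The uniform modulus for peaks}\label{sec:peaks}
\begin{theorem}[Uniform stability of peak height densities]\label{thm:peaks}
Let $k=0$, and let $\kappa,\kappa_*$ be as in \eqref{eq:kappa}.

(i) If $\kappa\ge j$ on a compact set $\Tcal\subset\Theta_0$, where $j\in\{0,1,2\}$, then $\norm{h_\theta-h_{\theta'}}_\infty\le C\Delta^{(2+j)/4}$ on $\Tcal$. In particular, if $\operatorname{corank}V\le d$ on $\Tcal$, the exponent is
\[
1\ \text{ for }d\le n-3,\qquad 3/4\ \text{ for }d=n-2,\qquad 1/2\ \text{ for }d\ge n-1,
\]
and it is optimal for every $n$ and $d$.

(ii) For every $\theta\in\Theta_0$ there are $c,C>0$ such that, for all small $\epsilon>0$,
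\[
c\,\epsilon^{(2+\kappa_*(\theta))/4}\le\sup_{\theta'\in\Theta,\ \norm{\theta'-\theta}\le\epsilon}\norm{h_{\theta'}-h_\theta}_\infty\le C\epsilon^{(2+\kappa_*(\theta))/4}.
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:general} the normalizer is Lipschitz, so it suffices to bound $\sup_xB_\theta(x,\eta)$.

\emph{Step 1: reduction to balls.} For $R\ge1+|x|$ let
\[
\Bcal_\theta(x,R,\eta)=\int_{|w|\le R}|\adj H_\theta(x,w)|\ind_{\{|\lambda_1(H_\theta(x,w))|\le\eta\}}\dd w\le CR^M .
\]
Decomposing into shells gives $B_\theta(x,\eta)\le Ce^{-cx^2}\sum_{i\ge0}e^{-i^2/2}\Bcal_\theta(x,i+1+|x|,\eta)$. Hence the estimate
\begin{equation}\label{eq:goal}
\Bcal_\theta(x,R,\eta)\le CR^M\eta^\beta\qquad(R\ge1+|x|,\ \eta>0)
\end{equation}
implies $\sup_xB_\theta(x,\eta)\le C\eta^\beta$. We need only prove \eqref{eq:goal} for $\eta\le1$ and, by monotonicity in $R$, for large $R$.

\emph{Step 2: thin layers.} The function $\lambda_1(H_\theta(x,w))$ is concave in $(x,w)$. Put
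\[
a_R(x)=\max_{|w|\le R}\lambda_1(H_\theta(x,w)),\qquad \tau=a_R(x)_++\eta,\qquad
K=\{|w|\le R:\lambda_1(H_\theta(x,w))\ge-\eta\}.
\]
We may assume that $K$ is nonempty. If $\tau>2\eta$, a homothety centered at a maximizer, with any positive ratio less than $1-2\eta/\tau$, maps $K$ into $K\cap\{\lambda_1>\eta\}$. The part of $K$ where $\lambda_1\le\eta$ therefore has volume at most $2d_n(\eta/\tau)\vol(K)$. The same bound is trivial if $\tau\le2\eta$. Thus
\begin{equation}\label{eq:layer}
\Bcal_\theta(x,R,\eta)\le2d_n\frac\eta\tau\vol(K)\sup_{w\in K}|\adj H_\theta(x,w)|.
\end{equation}

\emph{Step 3: the bound in (i).} We have $\lambda_1(H)=\min\{\ip QH:Q\succeq0,\ \tr Q=1\}$. The minimax theorem gives one such $Q$ with $\ip Q{H_\theta(x,w)}\le a_R(x)$ for all $|w|\le R$. A top unit eigenvector $u$ of $Q$ satisfies $uu^\top\preceq nQ$. For $w\in K$ and $G=H_\theta(x,w)+\eta I\succeq0$, it follows that
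\[
|Gu|^2\le|G|\,u^\top Gu\le CR\tau .
\]
The linear map $w\mapsto(\Omega^{1/2}w)u$ has rank at least $j$. By compactness it has $j$ singular values bounded below, uniformly over $\theta\in\Tcal$ and $|u|=1$. Hence $\vol(K)\le CR^M\tau^{j/2}$. Since $\tau\ge\eta$ and $j\le2$, \eqref{eq:layer} gives \eqref{eq:goal} with $\beta=j/2$. The statement about coranks follows from \eqref{eq:corank}.

\emph{Step 4: heights near a contact.} In Steps 4 and 5 we fix $\theta$ and prove \eqref{eq:goal} with $\beta=\kappa_*(\theta)/2$. Choose $x_0$ with $h_\theta(x_0)>0$. For large $R$ we have $a_R(x_0)\ge c$, and $a_R(x_*)=0$ at each contact height.

Suppose $|x-x_*|\le|x_0-x_*|$ for some contact height $x_*$. Concavity of $a_R$ gives $|a_R(x)|\ge c|x-x_*|$. Since $K$ is nonempty, $a_R(x)\ge-\eta$, and so $|x-x_*|\le C\tau$. Thus, for $w\in K$ and a suitable constant $C_1$, the matrix $G=H_\theta(x_*,w)+C_1\tau I$ is positive semidefinite and lies within $C\tau$ of $H_\theta(x,w)$. If $C_1\tau\le1$, Lemma~\ref{lem:contact} yields
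\[
\vol(K)\sup_{w\in K}|\adj H_\theta(x,w)|\le CR^M(\tau^\beta+\tau)\le CR^M\tau^\beta .
\]
The final bound is trivial if $C_1\tau>1$. Now \eqref{eq:layer} and $\tau\ge\eta$ give \eqref{eq:goal}.

\emph{Step 5: the other heights.} Let $F_R$ be the compact set of $x\in[-R,R]$ with $|x-x_*|\ge|x_0-x_*|$ for every contact height $x_*$. No $x\in F_R$ is a contact height, so either $a_R(x)<0$ or $a_{R'}(x)>0$ for all large $R'$. The open sets $\{x:\max(-a_R(x),a_{R'}(x))>1/R'\}$ increase with $R'$ and cover $F_R$. Hence for some $R'\ge R$,
\begin{equation}\label{eq:gap}
\max\{-a_R(x),a_{R'}(x)\}>1/R'\qquad\text{for all }x\in F_R .
\end{equation}
By the Tarski--Seidenberg theorem, the infimum of these $R'$ is a semialgebraic function of $R$. A semialgebraic function on a half line grows at most polynomially \cite[Chapter~2]{BCR}. So for large $R$ we can take $R'\le R^M$.

Let $x\in F_R$. If $\eta\ge1/R'$, the trivial bound gives $\Bcal_\theta\le CR^M\eta$. Otherwise \eqref{eq:gap} leaves two cases. If $a_R(x)<-\eta$, then $\Bcal_\theta(x,R,\eta)=0$. If $a_{R'}(x)>1/R'$, then \eqref{eq:layer} at radius $R'$ gives $\Bcal_\theta(x,R,\eta)\le\Bcal_\theta(x,R',\eta)\le CR^M\eta$. This completes \eqref{eq:goal} at $\theta$.

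\emph{Step 6: nearby parameters.} Let $\norm{\theta'-\theta}\le\eta^2=\epsilon\le1$. In operator norm, $\norm{\Omega'^{1/2}-\Omega^{1/2}}\le\norm{\Omega'-\Omega}^{1/2}$ \cite[Theorem~X.1.1]{Bhatia}. Thus $|H_{\theta'}(x,w)-H_\theta(x,w)|\le2R\eta$ for $|w|\le R$, and
\[
\Bcal_{\theta'}(x,R,\eta)\le\Bcal_\theta(x,R,3R\eta)+CR^M\eta\le CR^M\eta^\beta .
\]
This applies to every point of the segment in Lemma~\ref{lem:compare}, which gives the upper bound in (ii).
\end{proof}

The bound in (ii) compares $\theta'$ with a fixed $\theta$, as when a true covariance is estimated. It can be better than any bound for pairs of parameters near $\theta$, since parabolic contacts may appear under perturbation.

\subsection{Saddles with a nondegenerate Hessian law}\label{sec:saddles}
Set $\varpi_2(\Delta)=\Delta^{3/4}$, $\varpi_3(\Delta)=\Delta\log(2+1/\Delta)$, and $\varpi_n(\Delta)=\Delta$ for $n\ge4$.

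\begin{theorem}[Stability of saddle height laws]\label{thm:saddles}
Let $0<k<n$, and suppose $V\succ0$ on a compact set $\Tcal\subset\Theta$. Then, on $\Tcal$,
\[
\norm{h_\theta-h_{\theta'}}_{L^1}+|J_\theta-J_{\theta'}|\le C\Delta,\qquad
\norm{h_\theta-h_{\theta'}}_\infty\le C\varpi_n(\Delta).
\]
Both moduli are optimal for every such $n$ and $k$.
\end{theorem}
\begin{proof}
\emph{Step 1: singling out an eigenvalue.} Write $H=\lambda uu^\top+A$, with $|u|=1$ and $A$ symmetric on $u^\perp$. By Weyl's integration formula \cite[Section~4.1]{AGZ}, Lebesgue measure on $\Sym$, counted once for each eigenvalue, is a constant times $|\det(A-\lambda I)|\dd A\dd\lambda\dd u$. The density of $H$ is positive and at most $Ce^{-c|H|^2}$. Hence $\Tcal\subset\Theta_k$ and, for $\Psi\ge0$ and $\eta\le1$,
\begin{equation}\label{eq:weyl}
\E\big[|\adj H|\ind_{\{\sigma_k(H)\le\eta\}}\Psi(H)\big]\le C\int_{|u|=1}\int_{-\eta}^\eta\int e^{-c|A|^2}\Psi(\lambda uu^\top+A)\dd A\dd\lambda\dd u .
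\end{equation}
Taking $\Psi=1$ gives $\int B_\theta(x,\eta)\dd x\le C\eta$, and with it the first bound.

\emph{Step 2: regularized parameters.} Suppose $\Omega\succeq\eta^2\mathrm{Id}$. Regression gives $Y\mid H\sim\mathsf N(y_0+\ip QH,\varepsilon)$, where
\[
\varepsilon^{-1}=s^{-2}+\ip{m_1}{\Omega^{-1}m_1}\le C\eta^{-2},\qquad s^2=\ip Q{VQ}+\varepsilon .
\]
With $\Psi(H)=\varphi(x;y_0+\ip QH,\varepsilon)$, the left side of \eqref{eq:weyl} is $B_\theta(x,\eta)$. If $\varepsilon\ge s^2/2$, it is at most $C\eta$. Otherwise $c\le|Q|\le C$. Put $P_u=I-uu^\top$ and $Q_u=P_uQP_u$. Integration over $A$ gives
\begin{equation}\label{eq:sphere}
B_\theta(x,\eta)\le C\eta\int_{|u|=1}(|Q_u|^2+\eta^2)^{-1/2}\dd u .
\end{equation}

We claim that $\{u:|Q_u|\le\delta\}$ has measure at most $C\delta^{(n-1)/2}$. We may assume that $\delta$ is small and that this set contains a point $u_0$. Then $Q=u_0y^\top+yu_0^\top+Q_{u_0}$ for a vector $y$ with $|y|\ge c$. For any $u$ in the set,
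\[
|P_uu_0|\,|P_uy|\le|P_u(u_0y^\top+yu_0^\top)P_u|\le2\delta .
\]
So $u$ lies within $C\sqrt\delta$ of $\pm u_0$ or $\pm y/|y|$, which proves the claim. By \eqref{eq:sphere},
\[
B_\theta(x,\eta)\le C\eta\Big(1+\int_\eta^1\delta^{(n-5)/2}\dd\delta\Big)\le C\varpi_n(\eta^2)/\eta .
\]
Lemma~\ref{lem:compare} now shows that
\begin{equation}\label{eq:regularized}
\norm{g_\theta-g_{\theta'}}_\infty\le C\varpi_n(\epsilon)\qquad\text{if }\Omega,\Omega'\succeq\epsilon\,\mathrm{Id}\text{ and }\Delta\le\epsilon\le1 .
\end{equation}

\emph{Step 3: removing the regularization.} For general $\theta,\theta'$, let $\theta^{(i)}$ and $\theta'^{(i)}$ be obtained by adding $2^{-i}\Delta\,\mathrm{Id}$ to $\Omega$ and $\Omega'$. Apply \eqref{eq:regularized} to the pair $\theta^{(0)},\theta'^{(0)}$ and to consecutive members of each sequence. By \eqref{eq:half} the two sequences of densities converge uniformly to $g_\theta$ and $g_{\theta'}$. The result follows because $\sum_{i\ge0}\varpi_n(2^{-i}\Delta)\le C\varpi_n(\Delta)$.
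\end{proof}

\begin{corollary}[Regional counts]
Let $X$ and $X'$ satisfy Assumption~\ref{ass}, and let $D$ be a relatively compact Borel set. Suppose that the means and covariances of their height, gradient and Hessian differ by at most $\epsilon$ on $\bar D$, in orthonormal frames. For $X$ fixed and $\epsilon$ small,
\[
\sup_B|\E N_k'(D,B)-\E N_k(D,B)|\le C\epsilon^\alpha .
\]
Here $\alpha=1/2$ always, $\alpha=(\ell+1)/(2\ell)$ if $\theta(t)\in\Theta_k$ on $\bar D$, and $\alpha=1$ if $V(t)\succ0$ on $\bar D$.
\end{corollary}
\begin{proof}
Under Assumption~\ref{ass}, $\theta(t)$ and $p_{\nabla X(t)}(0)$ are smooth functions of these means and covariances, which range over a compact set. Insert \eqref{eq:half} and the $L^1$ bounds of Theorems~\ref{thm:general} and~\ref{thm:saddles} into \eqref{eq:KR}.
\end{proof}

\subsection{Optimality of the rates}\label{sec:optimal}
We now prove the lower bounds in Theorems~\ref{thm:general}, \ref{thm:peaks} and~\ref{thm:saddles}.

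\paragraph{Linear rates.} Adding $\epsilon$ to $Y$ moves $\theta$ by $O(\epsilon)$ and translates $h_\theta$. In either norm, $\norm{h_\theta(\cdot-y)-h_\theta}\ge c$ for $y\in[1,2]$, since a density is not periodic. The triangle inequality over $\lceil1/\epsilon\rceil$ translations gives $\norm{h_\theta(\cdot-\epsilon)-h_\theta}\ge c\epsilon$. So no rate is better than linear at any parameter.

\paragraph{A perturbation formula.} Let $\theta^\eta$ be obtained by adding an independent $\eta\Ncal$ to the entry $a$ in \eqref{eq:blocks}, so that $\norm{\theta^\eta-\theta}=\eta^2$. For invertible $A$ put $Z=a-b^\top A^{-1}b$. As $H$ is congruent to $\diag(Z,A)$ by a matrix of determinant one,
\[
\D_k(H)=\D_k(A)Z_++\D_{k-1}(A)Z_- .
\]
Here $\D_{-1}=0$, and the empty matrix has type $0$ and determinant $1$. For singular $A$, $\D_k(H)$ does not depend on $a$. With $\psi(y)=\E(\Ncal-y)_+>0$, we obtain
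\begin{equation}\label{eq:perturb}
J_{\theta^\eta}(x)-J_\theta(x)=\eta\,\E\big[\{\D_k(A)+\D_{k-1}(A)\}\,\psi(|Z|/\eta)\bigm|Y=x\big],
\end{equation}
where the integrand is zero when $A$ is singular.

\paragraph{Peaks.} Let $(x_*,u)$ be a parabolic contact with $j=\dim Lu$, and rotate so that $u=e_1$. On $\Acal_{x_*}$ we have $a=0$, and $b$ ranges over a linear space of dimension $j$. At $H_*$ we have $b=0$ and $A\succ0$. On a fixed neighborhood of $H_*$ in $\Acal_{x_*}$, therefore, $A\succeq cI$ and $|Z|\le C|b|^2$. The part of this neighborhood where $|Z|\le\eta$ has conditional probability at least $c\eta^{j/2}$. By \eqref{eq:perturb},
\[
h_{\theta^\eta}(x_*)\ge c\eta^{1+j/2}=c\norm{\theta^\eta-\theta}^{(2+j)/4},\qquad\text{whereas }h_\theta(x_*)=0 .
\]
Together with the linear lower bound, this proves Theorem~\ref{thm:peaks}(ii).

For part (i), give $H$ independent standard normal entries on and above the diagonal, replace $\min\{d,n-1\}$ entries of $b$ by zero, and let $Y=a$. Then $\operatorname{corank}V\le d$, also after perturbation, and $(0,e_1)$ is a parabolic contact with $j=(n-1-d)_+$.

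\paragraph{Saddles with $V\succ0$.} Take the same example with $d=0$ and $k=1$. The case $n=3$, $k=2$ follows by changing the sign of $H$. At $x=0$ we have $Z=-b^\top A^{-1}b$.

For $n=2$, the event $\{1\le A\le2,\ |Z|\le\eta\}$ has probability at least $c\eta^{1/2}$. For $n=3$, restrict $A$ to a small neighborhood of $\diag(1,-1)$. There $Z=y_1y_2$ in linear coordinates for $b$ that are uniformly well conditioned. The set $\{y\in[-1,1]^2:|y_1y_2|\le\eta\}$ has area at least $c\eta\log(1/\eta)$.

In both cases \eqref{eq:perturb} gives $J_{\theta^\eta}(0)-J_\theta(0)\ge c\varpi_n(\eta^2)$. The normalizer changes only by $O(\eta^2)$, so $h_{\theta^\eta}(0)-h_\theta(0)\ge c\varpi_n(\eta^2)$ for small $\eta$.

\paragraph{Arbitrary Hessian laws.} By symmetry assume $k\le n/2$, so that $\lfloor\ell/2\rfloor=k$. Let $S(x)$ be the $\ell\times\ell$ Hankel matrix whose $(i,j)$ entry is $x$ if $i+j=\ell+1$, is $1$ if $i+j=\ell+2$, and is $0$ otherwise. Take $Y\sim\mathsf N(0,1)$ and $H=\diag(S(Y),I_{n-\ell})$.

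Both $S(x)$ and its lower block of order $\ell-1$ are antitriangular, so $|\det H|=|Y|^\ell$ and $|\det A|=1$. For large $x$, $S(x)/x$ is close to the exchange matrix, which has type $k$. Hence $\theta\in\Theta_k$. The block $A$ is never singular, so its type is constant, and by interlacing it is $k$ or $k-1$. Formula \eqref{eq:perturb} becomes
\[
g_{\theta^\eta}(x)-g_\theta(x)=\eta\,\phi(x)\,\psi(|x|^\ell/\eta).
\]
Since $g_\theta(0)=0$, the uniform distance between the height densities is at least $c\eta=c\Delta^{1/2}$. The added mass is of order $\eta^{1+1/\ell}$ and concentrates at $0$. Thus $h_{\theta^\eta}=(1-\pi_\eta)h_\theta+\pi_\eta f_\eta$, where $\pi_\eta\asymp\eta^{1+1/\ell}$ and $f_\eta$ is a density with $\norm{f_\eta-h_\theta}_{L^1}\to2$. The $L^1$ distance is therefore of order $\Delta^{(\ell+1)/(2\ell)}$. \qed

\section{Stationary fields}\label{sec:stationary}
For stationary fields the criterion of Theorem~\ref{thm:peaks}(ii) can be read from the spectral measure. The perturbed parameter need not be stationary.

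\begin{corollary}[Rates at stationary laws]
Let $X$ be a centered stationary field on $\R^n$, $n\ge2$, satisfying Assumption~\ref{ass}, with parameter $\theta$ and spectral measure $F$. Then $\theta\in\Theta_0$. If $n\ge3$, or if $n=2$ and $F$ is not carried by a pair of parallel lines, then as $\theta'\to\theta$ the peak height densities satisfy
\[
\norm{h_{\theta'}-h_\theta}_{L^1}+\norm{h_{\theta'}-h_\theta}_\infty=O(\norm{\theta'-\theta}).
\]
In the remaining case the uniform rate is $O(\norm{\theta'-\theta}^{3/4})$.
\end{corollary}
\begin{proof}
The gradient is independent of the height and Hessian, and $m(x)=x\operatorname{Cov}(\nabla X)/\Var X$ is positive definite for $x>0$. Hence $\theta\in\Theta_0$. At a parabolic contact $(x_*,u)$, the variable $u^\top Hu$ is a multiple $c_0Y$ of the height. This means that $(\xi^\top u)^2=c_0$ for $F$-almost every frequency $\xi$, and $c_0>0$ because the gradient is nondegenerate. So $F$ lives on two parallel hyperplanes. For $v\ne0$,
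\[
\Var(v^\top Hu)=\int(\xi^\top u)^2(\xi^\top v)^2F(\mathrm d\xi)=c_0\Var(v^\top\nabla X)>0 .
\]
Conditioning on $Y$ lowers the rank by at most one, so $\dim Lu\ge n-1$. Theorems~\ref{thm:general} and~\ref{thm:peaks}(ii) complete the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}
For maxima and minima, the orders of the moduli in total variation and in the uniform norm are now known at every parameter where the height density exists. Convexity of the cone of definite matrices is what allows the Hessian density to be dispensed with. The saddle regions are not convex, and a degenerate Hessian law can meet their boundary to order $\ell$. Already on a surface this lowers the total variation exponent for saddles from $1$ to $3/4$.

Two questions are not settled here. For saddles we have the optimal moduli over all Hessian laws and over nondegenerate ones, but not for each intermediate corank or at each individual parameter. We also do not claim that $n(n-1)/2$ is the least possible number of integrations in Theorem~\ref{thm:schur}.

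\appendix
\section{A resolvent bound}\label{app:resolvent}
We use Pontryagin's theorem \cite{Pont} in its finite-dimensional form \cite[Chapter~5]{GLR}. It states that if $[\cdot,\cdot]$ is a nondegenerate Hermitian form on $\mathbb C^n$ with $k$ negative squares, and $T$ is self-adjoint for this form, then $T$ has an invariant subspace of dimension $k$ on which the form is nonpositive. The resulting order of resolvent growth is classical in the theory of definitizable operators \cite{Langer}. We give the argument because we need a constant that is uniform in $T$.

\begin{lemma}[Uniform resolvent growth]\label{lem:resolvent}
Let $H_0\in\Sym$ have type $k$, let $E\in\Sym$, and put $T=-H_0^{-1}E$. If $z\in\R\setminus\spec T$ and $|H_0|,|H_0^{-1}|,|E|,|z|\le C_0$, then
\[
\norm{(z-T)^{-1}}\le C\dist(z,\spec T)^{-\ell},\qquad\ell=\min\{n,2k+1,2(n-k)+1\},
\]
where $C$ depends only on $n$ and $C_0$.
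\end{lemma}
\begin{proof}
Write $\delta=\dist(z,\spec T)\le C$. Cramer's rule gives the exponent $n$. Replacing $(H_0,E)$ by $(-H_0,-E)$ preserves $T$ and exchanges $k$ and $n-k$. It therefore suffices to obtain the exponent $2k+1$.

The matrix $T$ is self-adjoint for $[v,w]=w^*H_0v$. Let $\mathcal L$ be an invariant nonpositive subspace of dimension $k$, and let $q$ be the characteristic polynomial of $T|_{\mathcal L}$. Put $p=q\bar q$, where $\bar q$ has the conjugate coefficients. The roots of $p$ lie in $\spec T$, so its coefficients are bounded and $|p(z)|\ge\delta^{2k}$.

For $w\in\mathcal L$ we have $[\bar q(T)v,w]=[v,q(T)w]=0$. Any $y$ that is orthogonal to $\mathcal L$ for this form has $[y,y]\ge0$, since otherwise $\mathcal L+\mathbb Cy$ would be nonpositive of dimension $k+1$. Hence the form $(v,w)=[p(T)v,w]$ satisfies
\[
(v,v)=[\bar q(T)v,\bar q(T)v]\ge0 .
\]
On the Hilbert space $\mathbb C^n/\ker p(T)$ with this inner product, $T$ induces a self-adjoint operator whose spectrum lies in $\spec T$. Therefore
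\[
|[p(T)(z-T)^{-1}v,w]|\le\delta^{-1}(v,v)^{1/2}(w,w)^{1/2}\le C\delta^{-1}|v||w|,
\]
and so $\norm{p(T)(z-T)^{-1}}\le C/\delta$. Finally, $\{p(z)-p(T)\}(z-T)^{-1}$ is a polynomial in $z$ and $T$ with bounded coefficients. Adding the two terms gives $|p(z)|\,\norm{(z-T)^{-1}}\le C/\delta$, as required.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AT} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem{AGZ} G.~W. Anderson, A. Guionnet and O. Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.
\bibitem{AAL} D. Armentano, J.-M. Aza\"is and J.~R. Le\'on. On a general Kac--Rice formula for the measure of a level set. arXiv:2304.07424.
\bibitem{AD} J.-M. Aza\"is and C. Delmas. Mean number and correlation function of critical points of isotropic Gaussian fields and some results on GOE random matrices. \emph{Stochastic Process. Appl.} 150, 2022.
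\bibitem{AW} J.-M. Aza\"is and M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.
\bibitem{Bhatia} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{BW} J. Borwein and H. Wolkowicz. Regularizing the abstract convex program. \emph{J. Math. Anal. Appl.} 83, 1981.
\bibitem{Cheng} D. Cheng. On local maxima of smooth Gaussian nonstationary processes and stationary planar fields with trends. arXiv:2307.01974.
\bibitem{CS15} D. Cheng and A. Schwartzman. Distribution of the height of local maxima of Gaussian random fields. \emph{Extremes} 18, 2015.
\bibitem{CS18} D. Cheng and A. Schwartzman. Expected number and height distribution of critical points of smooth isotropic Gaussian random fields. \emph{Bernoulli} 24, 2018.
\bibitem{CYC} D. Cheng, Z. Yu and G. Cao. Peak intensities of general Gaussian fields on Riemannian surfaces: trace reduction, singular jet laws, and stability. arXiv:2611.39175.
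\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman. \emph{Indefinite Linear Algebra and Applications}. Birkh\"auser, 2005.
\bibitem{Imhof} J.~P. Imhof. Computing the distribution of quadratic forms in normal variables. \emph{Biometrika} 48, 1961.
\bibitem{KMI} S. Kuriki, T. Matsubara and S. Iso. Expected number density of critical points of smooth Gaussian random fields in arbitrary dimensions. arXiv:2607.23903.
\bibitem{Langer} H. Langer. Spectral functions of definitizable operators in Krein spaces. In \emph{Functional Analysis}, Lecture Notes in Math. 948. Springer, 1982.
\bibitem{LW} W.~V. Li and A. Wei. Gaussian integrals involving absolute value functions. \emph{IMS Collections} 5, 43--59, 2009.
\bibitem{LH} M.~S. Longuet-Higgins. The statistical analysis of a random, moving surface. \emph{Philos. Trans. Roy. Soc. London A} 249, 1957.
\bibitem{Pont} L.~S. Pontryagin. Hermitian operators in spaces with indefinite metric. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 8, 243--280, 1944.
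\bibitem{Prekopa} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 1973.
\bibitem{Price} R. Price. A useful theorem for nonlinear devices having Gaussian inputs. \emph{IRE Trans. Inform. Theory} 4, 1958.
\bibitem{Sturm} J.~F. Sturm. Error bounds for linear matrix inequalities. \emph{SIAM J. Optim.} 10, 2000.
\bibitem{ZCDS} Y. Zhao, D. Cheng, S. Davenport and A. Schwartzman. On the peak height distribution of non-stationary Gaussian random fields: 1D general covariance and scale space. arXiv:2502.12452.
\end{thebibliography}
\end{document}
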